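\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\theoremstyle{definition}
\newtheorem{dfn}{Definition}
\newtheorem{rem}{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Cob}{\mathcal{N}}
\newcommand{\Dt}{\widetilde{\Delta}}

\title{Singularities of projected immersions via Taylor's formula}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Lippner, extending a theorem of Sz\H ucs, showed that the $r$-tuple-point
manifold of a generic immersion $M\looparrowright N\times\R$ and the
$\Sigma^{1_{r-1}}$-point manifold of its projection to $N$ are bordant over
$M$. We give a short proof, which includes the oriented case. It uses neither
normal forms nor characteristic classes: the bordisms are cut out by the local
equations of the sheets, one of which has to be divided by a power of the
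height difference.
\end{abstract}

\section{Introduction}

The multiple points of an immersion $g:M\looparrowright N\times\R$ are closely
tied to the singularities of its projection $f:M\to N$. By comparing
characteristic numbers, Sz\H ucs~\cite{Sz} found that for Euclidean $N$ the
$r$-tuple points of $g$ and the $\Sigma^{1_{r-1}}$-points of $f$ form cobordant
manifolds. Lippner~\cite{Li} joined the two by a chain of explicit bordisms,
and so obtained the following stronger result. (Section~\ref{defs} explains the
notation.)

\begin{thm}\label{main}
Let $M^n$ be closed, and let $f:M^n\to N^{n+k}$ be a prim map with lift
$g:M\looparrowright N\times\R$. For each $r\ge1$ the map
$g_r:\Delta_r(g)\to M$ and the inclusion
$\Sigma^{1_{r-1}}(f)\hookrightarrow M$ have the same class in $\Cob_*(M)$.

When $M$ and $N$ are oriented and $k$ is odd, they have the same class in
$\Omega_*(M)$.
\end{thm}

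Most of the work in~\cite{Li} goes into showing that the bordisms are
manifolds. There $f$ is put into Morin's normal form, the limits of double
points are located, the closure of a set of double points is parametrized by
solving polynomial equations in two separate cases, and the result is
intersected with the remaining sheets.

A second proof can be assembled from the literature. The bordism version of
Herbert's formula~\cite{He}, due to Eccles and Grant~\cite{EG}, expresses
$[g_r]$ as a power of the cobordism Euler class of the normal bundle, up to
sign. Cs\'epai, Sz\H ucs and Terpai~\cite[Lemma~1]{CST} describe
$\Sigma^{1_{r-1}}(f)$ as the common zero set of $r-1$ sections of that bundle.
This route needs a separate theorem for each side, and the first of them rests
on the self-intersection operations in the bordism of immersions and their
Cartan formula.

We shall need only Taylor's formula and the implicit function theorem. We keep
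Lippner's chain of bordisms, but describe it by equations in the target. Let
$\phi=0$ be the equation of a sheet of $g$. At a $\Sigma^{1_j}$-point $x$ of
this sheet the vertical line is tangent to it to order $j$. So at distance $t$
below $g(x)$ the function $\phi$ has the value
\[
t^{j+1}\psi(t,x),
\]
where $\psi(0,x)=0$ is the equation of the $\Sigma^{1_{j+1}}$-points.
Cancelling $t^{j+1}$ gives the smoothness, the compactness, the boundary and
the orientation of the bordism at once.

The ingredients are old. The description of the strata by iterated derivatives
goes back to Morin~\cite{Mo}; see Katz~\cite{Ka} for hypersurfaces tangent to a
flow. Dividing out a trivial solution is the idea behind the divided
differences of Marar and Mond~\cite{MM}. For the polynomials of the normal
form, the factorization above occurs in~\cite{Li}, where it identifies the
boundary points of a parametrization already constructed. Our contribution is
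to apply it to an arbitrary equation of the sheet, which makes the normal form,
the limit argument and the parametrization unnecessary.

\section{Definitions and notation}\label{defs}

Everything is smooth, $M^n$ is closed, and $k\ge0$. We fix an immersion
$g=(f,h):M\looparrowright N^{n+k}\times\R$. For $p=(z,s)\in N\times\R$ we put
$p-t=(z,s-t)$, and we write $\partial\phi(p)=\frac{d}{dt}\phi(p-t)|_{t=0}$ for
the vertical derivative of a function $\phi$. Equations are called
\emph{independent} if their left-hand sides together form a submersion at the
solutions in question.

\begin{dfn}
Let $\Dt_m(g)\subset M^m/S_m$ be the space of $m$-element sets $Y\subset M$ on
which $g$ is constant, and let $g(Y)$ be this constant value. The
\emph{$r$-tuple-point manifold} $\Delta_r(g)$ consists of the pairs $(x,Y)$,
where $Y$ is a set of $r-1$ points of $M\setminus\{x\}$, all mapped to $g(x)$.
We put $g_r(x,Y)=x$.
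\end{dfn}

These spaces are compact: $g$ is locally injective and $M$ is compact, so the
distance between distinct points with the same image is bounded away from zero.

\begin{dfn}
Each $y\in M$ has a neighbourhood $U_y$ which $g$ embeds as the zero set of a
submersion $\phi_y$ from a neighbourhood of $g(y)$ to $\R^{k+1}$. We call
$g(U_y)$ the \emph{sheet} of $y$, and $\phi_y$ its \emph{equation}.
\end{dfn}

By Hadamard's lemma, two equations of a sheet differ locally by an invertible
matrix-valued factor. A set $Y\in\Dt_m(g)$ close to $Y_0$ has one point in each
$U_y$, $y\in Y_0$, and is determined by $g(Y)$. Thus near $Y_0$ the map
$Y\mapsto g(Y)$ is a homeomorphism onto a neighbourhood of $g(Y_0)$ in
\begin{equation}\label{sheets}
\{p:\ \phi_y(p)=0\text{ for all }y\in Y_0\}.
\end{equation}

\begin{dfn}
Put $\Sigma_0=M$, and let $\Sigma_{j+1}$ be the set of singular points of
$f|_{\Sigma_j}$. As $\dim\ker df\le1$, the set $\Sigma_j$ is the closed
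Thom--Boardman stratum $\Sigma^{1_j}(f)$. Under condition (G1) below it is a
closed submanifold of $M$, as we shall see again in Section~\ref{local}.
\end{dfn}

\begin{dfn}
The map $f$ is \emph{prim}, with lift $g$, if $g$ is generic. We use genericity
in the following form, for all $j\ge0$.
\begin{itemize}
\item[(G1)] For each $y\in M$ the equations
$\phi_y=\partial\phi_y=\dots=\partial^j\phi_y=0$ are independent.
\item[(G2)] Let $t_0\ge0$ and $x_0\in\Sigma_j$, and let $g$ map the finite set
$Y_0\subset M\setminus\{x_0\}$ to $g(x_0)-t_0$. Then the equations
$\phi_y(g(x)-t)=0$, $y\in Y_0$, are independent at $(t_0,x_0)$ on
$\R\times\Sigma_j$. If $t_0=0$, they are independent already on
$\{0\}\times\Sigma_j$.
\end{itemize}
\end{dfn}

\begin{rem}
These are the usual conditions, and are the ones assumed in~\cite{Li}. By the
Leibniz rule, (G1) does not depend on the choice of $\phi_y$. Near a singular
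point of $f$ the rank theorem gives coordinates in which
$g(u,s)=(u,a(u,s),s)$, with $a(u,s)\in\R^{k+1}$. For $\phi(u,w,s)=w-a(u,s)$,
condition (G1) asks that $\partial_sa=\dots=\partial_s^ja=0$ be independent.
This is the standard form of transversality to the Thom--Boardman stratum
$\Sigma^{1_j}$; see~\cite{Mo}. Condition (G2) says that, off the fat diagonal,
$g|_{\Sigma_j}\times g\times\dots\times g$ is transverse to
$\{(p,p-t,\dots,p-t):t\ge0\}$ and to its boundary. Both conditions hold for a
residual set of immersions, by the multijet transversality
theorem~\cite[II.4.13]{GG}.
\end{rem}

\section{Proof of the theorem}

\subsection{Preparations}

Following~\cite{Li}, we interpolate between the two sides by \emph{mixed-point
manifolds}. For $j,m\ge0$ let
\[
\Lambda_{j,m}=\{(x,Y)\in\Delta_{m+1}(g):x\in\Sigma_j\},
\qquad \lambda_{j,m}(x,Y)=x .
\]
By~\eqref{sheets}, near $(x_0,Y_0)$ the map $\lambda_{j,m}$ identifies
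$\Lambda_{j,m}$ with the set of $x\in\Sigma_j$ near $x_0$ satisfying
\begin{equation}\label{mixed}
\phi_y(g(x))=0\qquad(y\in Y_0).
\end{equation}
So $\Lambda_{j,m}$ is a closed manifold, by (G2). Now $\lambda_{0,r-1}=g_r$,
while $\lambda_{r-1,0}$ is the inclusion of $\Sigma^{1_{r-1}}(f)$. Hence the
unoriented part of Theorem~\ref{main} follows from $r-1$ applications of the
next lemma.

\begin{lem}\label{step}
For $j\ge0$ and $m\ge1$ the maps $\lambda_{j,m}$ and $\lambda_{j+1,m-1}$ are
bordant.
\end{lem}

The proof uses one local fact, the factorization described in the
introduction. It is proved as Lemma~\ref{taylor} in Section~\ref{local}.

\subsection{Proof of Lemma~\ref{step}}

Consider
\[
C=\{(t,x,Y)\in[0,\infty)\times\Sigma_j\times\Dt_m(g):\ g(Y)=g(x)-t\}.
\]
This space is compact, because $t\le\max h-\min h$ on it. Note that $x\in Y$
forces $t=0$. Let
\[
W=\{(t,x,Y)\in C:\ x\notin Y\text{ or }x\in\Sigma_{j+1}\}.
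\]
The part of $W$ where $t=0$ is the disjoint union of $\Lambda_{j,m}$ (the
triples with $x\notin Y$) and $\Lambda_{j+1,m-1}$ (the triples with $x\in Y$,
after removing $x$ from $Y$). We show that $W$ is a compact manifold with this
boundary. The map $(t,x,Y)\mapsto x$ is then the required bordism.

Take any point $(t_0,x_0,Y_0)$ of $C$. By~\eqref{sheets}, forgetting $Y$
identifies a neighbourhood of it in $C$ with the set of
$(t,x)\in[0,\infty)\times\Sigma_j$ near $(t_0,x_0)$ satisfying
\begin{equation}\label{system}
\phi_y(g(x)-t)=0\qquad(y\in Y_0).
\end{equation}

If $x_0\notin Y_0$, then $W=C$ near our point. By (G2) the
equations~\eqref{system} are independent, and if $t_0=0$ they are independent
on $\{0\}\times\Sigma_j$.

If $x_0\in Y_0$, then $t_0=0$, and by Lemma~\ref{taylor} the equation with
$y=x_0$ reads $t^{j+1}\psi(t,x)=0$. Replace it by
\[
\psi(t,x)=0 .
\]
For $t>0$ this changes nothing. For $t=0$ every nearby triple of $C$ has
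$x\in Y$, since $g$ is injective on $U_{x_0}$, and the new equation says that
$x\in\Sigma_{j+1}$. So the new system describes exactly $W$. It is independent
on $\{0\}\times\Sigma_j$: the equation $\psi(0,x)=0$ is an independent equation
for $\Sigma_{j+1}$, and on $\Sigma_{j+1}$ the other $m-1$ equations are
independent by (G2).

Near each point of $C$ we have now written $W$ as a zero set, so $W$ is closed
in $C$ and therefore compact. By the implicit function theorem each of these
zero sets is a submanifold of $[0,\infty)\times\Sigma_j$ whose boundary is its
part with $t=0$. The resulting charts are compatible, all being restrictions of
the map $(t,x,Y)\mapsto(t,x)$. On the boundary they are the
charts~\eqref{mixed} of $\Lambda_{j,m}$ and $\Lambda_{j+1,m-1}$. \qed

\begin{rem}[The oriented case]
Let $M$ and $N$ be oriented and let $k$ be odd. Independent equations on an
oriented manifold give their zero set the preimage orientation. Each of our
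equations has an even number $k+1$ of components, so their order does not
matter. Use only those $\phi_y$ that induce the given orientation of $M$ on
their sheets. Two such choices differ by a matrix of positive determinant, and
the corresponding functions $\psi$ differ by the same matrix. The following
orientations are therefore well defined.
\begin{itemize}
\item Starting from $\Sigma_0=M$, give $\Sigma_{j+1}\subset\Sigma_j$ the
orientation \emph{opposite} to the one defined by $\psi(0,x)=0$.
\item Orient $\Lambda_{j,m}$ by the equations~\eqref{mixed} on $\Sigma_j$. For
$j=0$ this is the usual orientation of $\Delta_{m+1}(g)$.
\item Orient $W$ by its local equations on $[0,\infty)\times\Sigma_j$. The two
kinds of chart agree, because $t^{j+1}>0$ in the interior of $W$.
\end{itemize}
The coordinate $t$ increases inwards, so the boundary orientation of
$\partial W$ is opposite to the one defined by the same equations on
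$\{0\}\times\Sigma_j$. Hence
\[
\partial W=\Lambda_{j+1,m-1}\sqcup(-\Lambda_{j,m}).
\]
Thus Lemma~\ref{step} holds in $\Omega_*(M)$, which completes the proof of
Theorem~\ref{main}. (The orientation of the strata is left implicit
in~\cite{Li}. Omitting the word ``opposite'' above would multiply the class of
$\Sigma_{r-1}$ by $(-1)^{r-1}$.)
\end{rem}

\section{Local computations}\label{local}

\begin{lem}\label{taylor}
Let $y\in\Sigma_j$ and $\phi=\phi_y$. Near $(0,y)$ in $\R\times\Sigma_j$ we have
\[
\phi(g(x)-t)=t^{j+1}\psi(t,x)
\]
with $\psi$ smooth, and $\psi(0,x)=0$ is an independent equation for
$\Sigma_{j+1}$ in $\Sigma_j$.
\end{lem}

\begin{proof}
We first check by induction on $i$ that
\begin{equation}\label{strata}
g(\Sigma_i\cap U_y)=\{\phi=\partial\phi=\dots=\partial^i\phi=0\}.
\end{equation}
For $i=0$ this is the definition of $\phi$. Assume it for $i$. The map
$f|_{\Sigma_i}$ is singular at $x$ exactly when the vertical direction is
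tangent to the submanifold~\eqref{strata} at $g(x)$. The equations of this
submanifold are independent by (G1), so tangency means that their vertical
derivatives $\partial\phi,\dots,\partial^{i+1}\phi$ vanish at $g(x)$. This
is~\eqref{strata} for $i+1$.

So for $x\in\Sigma_j$ the function $t\mapsto\phi(g(x)-t)$ and its first $j$
derivatives vanish at $t=0$. Taylor's formula gives the factorization, with
\[
\psi(t,x)=\frac1{j!}\int_0^1(1-\tau)^j\,
(\partial^{j+1}\phi)(g(x)-\tau t)\,d\tau .
\]
In particular $\psi(0,x)=(\partial^{j+1}\phi)(g(x))/(j+1)!$, and the last
assertion follows from~\eqref{strata} and (G1), both applied to $j+1$.
\end{proof}

\end{document}
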